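\documentclass[reqno,a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\D}{\mathbb D}
\newcommand{\U}{\mathcal U}
\newcommand{\SSS}{\mathcal S}
\newcommand{\CC}{\mathcal C}
\newcommand{\T}{\mathcal T}
\newcommand{\E}{\mathcal E}
\newcommand{\om}{\omega}
\newcommand{\e}{\varepsilon}
\DeclareMathOperator{\Area}{Area}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title[Weighted norms of conformal maps]{Weighted norms of conformal maps and the universal integral means spectrum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Conformal map, Dirichlet space, Hardy space, integral means spectrum, radial weight}

\begin{abstract}
For all $0<p,q<\infty$ we determine the radial weights $\om$ such that
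$$
\int_0^1M_\infty^p(r,f)\om(r)\,dr\asymp\int_0^1M_q^p(r,f')(1-r)^{p(1-\frac1q)}\om(r)\,dr+|f(0)|^p
$$
for all conformal maps $f$ of the disc. P\'erez-Gonz\'alez, R\"atty\"a and Vesikko proved this estimate for $p,q\ge2$ and two-sided doubling weights, and left the general case open, even for $\om\equiv1$. For that weight the answer is $B(q)<q-1+q/p$, where $B$ is the universal integral means spectrum of bounded maps. The endpoint is settled by showing that a single bounded map attains the extremal growth $(1-r)^{-B(q)}$ at every radius. We also find all weights for which their area characterizations hold, and extend the coefficient characterization of conformal maps in $H^p$ from $1\le p\le2$ to $0<p<4+2\sqrt2$.
\end{abstract}

\maketitle

\section{Introduction and main results}

Write $\U$ for the class of conformal maps (injective analytic functions) of the unit disc $\D$, and $\SSS$ for those with $f(0)=0$ and $f'(0)=1$. Let $M_q(r,f)$ be the $L^q$-mean of $f$ on the circle $|z|=r$, and $M_\infty(r,f)$ the maximum of $|f|$ there. By a radial weight we mean a non-negative $\om\in L^1[0,1)$ whose tail $\widehat\om(r)=\int_r^1\om(t)\,dt$ is positive for all $r<1$. Its moments are $\om_x=\int_0^1r^x\om(r)\,dr$. The notation $a\lesssim b$ means $a\le Cb$, with $C$ depending only on the exponents and the weight, and $a\asymp b$ means $a\lesssim b\lesssim a$. We compare the quantities
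\begin{align*}
J^p_\om(f)&=\int_0^1M_\infty^p(r,f)\om(r)\,dr,\\
I_{p,q,\om}(f)&=\int_0^1M_q^p(r,f')(1-r)^{p(1-\frac1q)}\om(r)\,dr,\\
\|f\|_{S^p_\om}^p&=\int_0^1\Area(f(D(0,r)))^{\frac p2}\om(r)\,dr,\\
\|f\|_{H^p_\om}^p&=\int_0^1\Big(\int_{D(0,r)}\Delta|f|^p\,dA\Big)\om(r)\,dr.
\end{align*}
For $\om\equiv1$ we have $J^p_\om(f)\asymp\|f\|_{H^p}^p$ on $\U$, by classical inequalities of Prawitz and of Hardy and Littlewood. For $q=p$ the second quantity is a weighted Dirichlet integral.

Let $\mathcal D$ consist of the weights such that $\widehat\om(r)\lesssim\widehat\om(\frac{1+r}2)$ and $\widehat\om(r)\ge C\widehat\om(1-\frac{1-r}K)$ for some $C,K>1$. P\'erez-Gonz\'alez, R\"atty\"a and Vesikko \cite[Theorems~6 and~7]{PRV} proved for $\om\in\mathcal D$ that
\begin{equation}\label{HS}
J^p_\om(f)\asymp\|f\|_{S^p_\om}^p+|f(0)|^p\asymp\|f\|_{H^p_\om}^p+|f(0)|^p,\quad f\in\U,
\end{equation}
and, if $2\le p,q<\infty$, that
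\begin{equation}\label{main}
J^p_\om(f)\asymp I_{p,q,\om}(f)+|f(0)|^p,\quad f\in\U.
\end{equation}
They asked when \eqref{main} holds in general. We answer this question for all $p$, $q$ and $\om$. The other theme of \cite{PRV}, inequalities for arbitrary analytic functions, is not considered here; see \cite{RW} for recent progress on it.

The case $\om\equiv1$ of \eqref{main} has a long history, which is reviewed in \cite{PRV2}. Pommerenke \cite{Po62} proved it for $q=1$ and $p<2$. Gonz\'alez and Pel\'aez \cite{GP} extended this to $p<2+\frac2{157}$ and disproved it for $p\ge\frac{100}{17}$. The case $q=p$ is due to Baernstein, Girela and Pel\'aez \cite{BGP}, and the range $q>\frac{2p}{2+p}$ was obtained in \cite{PRV2}.

The answer involves the universal integral means spectrum
$$
B(q)=\sup_{f\in\U\cap H^\infty}\limsup_{r\to1^-}\frac{\log M_q^q(r,f')}{\log\frac1{1-r}},
$$
see \cite[Chapter~8]{Po92} and \cite{Ma99}. This function is convex, $B(0)=0$, and $B(q)\ge q-1$ with equality for $q\ge2$. Moreover, $B(q)>0$ for $q>0$ by Makarov \cite{Ma86}. Set
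$$
b(q)=B(q)-q+1,\qquad \gamma(p,q)=\frac pq\,b(q).
$$
Then $b$ is non-increasing and $1-q<b(q)\le1-\frac q2$ on $(0,2]$. Hence there is a unique $q_0$ with $b(q_0)=2q_0$, and $\frac13<q_0\le\frac25$. It is the phase transition point in Makarov's formula $\max\{B(q),3q-1\}$ for the spectrum of $\SSS$ \cite[Theorem~5.4]{Ma99}. For $\gamma\ge0$ we write $\om\in\CC_{p,\gamma}$ if
\begin{equation}\label{class}
\int_r^1\frac{\widehat\om(t)}{(1-t)^{1+\gamma}}\,dt\lesssim(1-r)^{2p-\gamma}\int_0^1\frac{\om(t)}{(1-rt)^{2p}}\,dt,\quad0\le r<1.
\end{equation}

\begin{theorem}\label{T:main}
Let $0<p,q<\infty$ and let $\om$ be a radial weight.
\begin{itemize}
\item[\rm(i)] If $q\ne q_0$, then \eqref{main} holds if and only if $\om\in\CC_{p,\gamma(p,q)}$.
\item[\rm(ii)] If $q=q_0$ and $B=B(q_0)$, then \eqref{main} holds if and only if the sequence
$$
\alpha_l=2^{l(1-B)p/q}\int_{1-2^{-2^l}}^{1-2^{-2^{l+1}}}\frac{\om(r)}{(1-r)^{2p}}\,dr,\quad l\ge0,
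$$
belongs to $\ell^\sigma$, where $\sigma=q/(q-Bp)$ if $Bp<q$, and $\sigma=\infty$ otherwise.
\end{itemize}
\end{theorem}

The exponent $q_0$ is a true exception, because $\om\in\CC_{p,2p}$ only means that $\om(r)(1-r)^{-2p}$ is integrable. The right-hand side of \eqref{class} dominates $(1-r)^{-\gamma}\widehat\om(r)$. Hence $\om\in\CC_{p,\gamma}$ whenever $\widehat\om(r)(1-r)^{-\beta}$ is essentially decreasing for some $\beta>\gamma$. For standard weights, both parts of the theorem therefore reduce to one inequality.

\begin{corollary}\label{C:standard}
Let $0<p,q<\infty$ and $\om(r)=(1-r)^a$, $a>-1$. Then \eqref{main} holds if and only if $\gamma(p,q)<1+a$. In particular,
\begin{equation}\label{hardy}
\|f\|_{H^p}^p\asymp\int_0^1M_q^p(r,f')(1-r)^{p(1-\frac1q)}\,dr+|f(0)|^p,\quad f\in\U,
\end{equation}
if and only if $B(q)<q-1+\frac qp$.
\end{corollary}

The value of $B(q)$ is unknown for $0<q<2$, and the corollary shows that finding the range of \eqref{hardy} numerically is the same problem as computing it. Binder, Ivrii, Prause and Smirnov \cite{BIPS} recently proved that $B(q)\le q^2/4$ for $|q|\le2$. Thus \eqref{hardy} holds whenever $p(2-q)^2<4q$. Pommerenke's arc-length characterization, the case $q=1$, holds exactly for $p<1/B(1)$. It is therefore true for $p<4$, and false for $p\ge4.35$ because $B(1)>0.23$ \cite{Be,BS}. We note that the range $\frac p{1+p}<q<p<2+\frac2{157}$ quoted in \cite{PRV2} is too large when $q$ is close to $\frac p{1+p}$, since $B(q)>0$.

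For $q\ge2$ the class in Theorem~\ref{T:main} is $\CC_{p,0}$. This is also the exact class for \eqref{HS}.

\begin{theorem}\label{T:HS}
For $0<p<\infty$ and a radial weight $\om$, the following are equivalent:
\begin{itemize}
\item[\rm(i)] $\om\in\CC_{p,0}$;
\item[\rm(ii)] $J^p_\om(f)\asymp\|f\|_{S^p_\om}^p+|f(0)|^p$ for all $f\in\U$;
\item[\rm(iii)] $J^p_\om(f)\asymp\|f\|_{H^p_\om}^p+|f(0)|^p$ for all $f\in\U$.
\end{itemize}
\end{theorem}

By \cite[Lemma~12(iv)]{PRV}, $\CC_{p,0}$ contains every weight such that $\om_x\ge C\om_{Kx}$ for all $x\ge1$ and some $C,K>1$. This includes $\mathcal D$, as well as rapidly decreasing weights such as $\exp(-\frac1{1-r})$.

The definition of $B(q)$ only controls growth up to a factor $(1-r)^{\pm\e}$, and from below only along a sequence of radii. That is not enough for Theorem~\ref{T:main}. Our main tool removes both losses.

\begin{theorem}\label{T:means}
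Let $0<q<2$.
\begin{itemize}
\item[\rm(i)] For all $f\in\SSS$ and $\frac12\le r<1$,
$$
M_q^q(r,f')\lesssim\frac1{(1-r)^{B(q)}}\int_0^rM_\infty^q(t,f)(1-t)^{B(q)-q}\,dt.
$$
\item[\rm(ii)] There is a bounded $g\in\SSS$ such that $M_q^q(r,g')\asymp(1-r)^{-B(q)}$ for all $0\le r<1$.
\end{itemize}
\end{theorem}

The closest predecessors of (i) are Baernstein's theorem on maps with restricted maximum modulus \cite{Ba} and Makarov's formula quoted above. Part (ii) sharpens the fractal approximation of Carleson and Jones \cite{CJ} and Makarov \cite{Ma99}, which identifies the exponent.

Our last result concerns the Maclaurin coefficients $\widehat f(k)$. It extends \cite[Theorem~8]{PRV}, where $1\le p\le2$ and $\om\in\mathcal D$. For $\om\equiv1$ that case goes back to Holland and Twomey \cite{HT}.

\begin{theorem}\label{T:coef}
Let $0<p<\infty$. Put $q=2$ if $p\le2$, and $q=\frac p{p-1}$ if $p>2$. If $\om\in\CC_{p,\gamma(p,q)}$, then
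$$
J^p_\om(f)\asymp\sum_{k=0}^\infty|\widehat f(k)|^p(k+1)^{p-1}\om_k,\quad f\in\U.
$$
\end{theorem}

For $p>2$ the bound of \cite{BIPS} gives $\gamma(p,q)\le\frac{(p-2)^2}{4(p-1)}$. Consequently
$$
\|f\|_{H^p}^p\asymp\sum_{k=0}^\infty|\widehat f(k)|^p(k+1)^{p-2},\quad f\in\U,\quad0<p<4+2\sqrt2.
$$
We do not claim that this range is sharp, but some restriction is needed. The supremum of $|\widehat f(k)|$ over conformal self-maps of $\D$ has growth exponent $B(1)-1$ by \cite{CJ}. So the estimate fails for $p>2/B(1)$, and in particular for $p\ge8.7$.

Theorem~\ref{T:means} is proved in Section~\ref{S:means}. Section~\ref{S:weights} contains the proofs of Theorems~\ref{T:main}(i) and~\ref{T:HS}. The exponent $q_0$ is treated in Section~\ref{S:critical}, and the coefficients in Section~\ref{S:coef}. The results of \cite{Be,BS,BIPS} are used only for the numerical ranges above.

\section{Proof of Theorem~\ref{T:means}}\label{S:means}

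We first discretize. Let $r_n=1-2^{-n}$, and let $\T_n$ be the family of the $2^n$ dyadic arcs of the unit circle of generation $n\ge0$. For $Q\in\T_n$ and $i\le n$, let $Q_i\in\T_i$ be the arc containing $Q$, and let $z_Q$ be $r_n$ times the midpoint of $Q$. For $f\in\U$ put $w_Q=f(z_Q)$ and
$$
d_Q=2^{-n}|f'(z_Q)|,\qquad X_n=X_n(f)=\sum_{Q\in\T_n}d_Q^q,\qquad D_n=2^{-n}M_\infty(r_n,f').
$$
By Koebe's distortion theorem, $|f'(z)|\asymp|f'(z_Q)|$ and $|f(z)-w_Q|\lesssim d_Q$ when $z$ is within bounded hyperbolic distance of $z_Q$. Hence $X_{n+1}\asymp X_n$, $D_{n+1}\asymp D_n\lesssim X_n^{1/q}$, and
\begin{align}
X_n&\asymp2^{n(1-q)}M_q^q(r,f'),&&1-r\asymp2^{-n},\label{disc}\\
M_\infty(r,f)&\lesssim|f(0)|+\sum_{j\le n}D_j,&&r\le r_{n+1}.\label{maxmod}
\end{align}
By the one-quarter theorem, the disc $\Delta_Q=D(w_Q,d_Q/16)$ lies in $f(D(z_Q,2^{-n-2}))$. These discs, taken over all generations, are therefore pairwise disjoint. A function $f\in\SSS$ omits a point of $\overline\D$, so that in this case $d_Q\le4(1+|w_Q|)$.

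In the rest of this section $0<q<2$. Let $\SSS_0$ be the compact family $\{g\in\SSS:|g|\le68\}$, and put $A_n=\max_{g\in\SSS_0}X_n(g)$. The first lemma is Koebe's square root trick.

\begin{lemma}\label{L:root}
For each $f\in\SSS$ there is $g\in\SSS_0$ with $|f'|\lesssim(1+|f|)^{3/2}|g'|$. Consequently, if $f\in\U$, $P\in\T_i$, $n\ge i$ and $L\ge1$, then
$$
\sum\big\{d_Q^q:Q\in\T_n,\ Q\subset P,\ |w_Q-w_P|\le Ld_P\big\}\lesssim L^{3q/2}d_P^qA_{n-i}.
$$
\end{lemma}

\begin{proof}
Take $a\notin f(\D)$ with $|a|\le1$, and let $h=(1-f/a)^{1/2}$, $h(0)=1$. Since $|h'(0)|\ge\frac12$, the domain $h(\D)$ contains $D(1,\frac18)$, and hence it misses $D(-1,\frac18)$. Thus $g=8a(\frac1{1+h}-\frac12)$ belongs to $\SSS_0$, and $f'=\frac14h(1+h)^2g'$.

Now apply this to the Koebe transform $F\in\SSS$ of $f$ at $z_P$. The points $z_Q$ in the sum correspond to hyperbolically separated points $\zeta_Q$ with $1-|\zeta_Q|\asymp2^{i-n}$, $|F(\zeta_Q)|\le L$ and $d_Q\asymp d_P2^{i-n}|F'(\zeta_Q)|$. The sum is therefore $\lesssim L^{3q/2}d_P^qX_{n-i}(g)$.
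\end{proof}

The next two lemmas use the composition that underlies fractal approximation \cite{CJ,BS}, and we claim no novelty for them.

\begin{lemma}\label{L:comp}
Let $g\in\SSS_0$, $N=2^k$ and $\varphi_k(z)=(g(z^N)/136)^{1/N}$. Then $\varphi_k\in\U$, $|\varphi_k(z)|\le\min\{|z|,2^{-1/N}\}$, and
$$
X_{k+m}(f\circ\varphi_k)\asymp X_k(f)X_m(g),\quad f\in\U,\quad k,m\ge0.
$$
\end{lemma}

\begin{proof}
The map $\varphi_k$ is a multiple of the $N$th root transform of $g$, and the bound follows from Schwarz's lemma. We may assume $m\ge1$. Let $|\zeta|=r_m$, so that $|g(\zeta)|\asymp1$. The $N$ solutions of $z^N=\zeta$ satisfy $|\varphi_k'(z)|\asymp|g'(\zeta)|$. They are mapped to $N$ equally spaced points on a circle at distance $\asymp1/N$ from $\partial\D$. The average of $|(f\circ\varphi_k)'|^q$ over these solutions is thus comparable to $M_q^q(r_k,f')|g'(\zeta)|^q$. Integrate in $\zeta$, and use \eqref{disc} together with $1-r_m^{1/N}\asymp2^{-k-m}$.
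\end{proof}

\begin{lemma}\label{L:limit}
The limit $b=\lim_n\frac1n\log_2A_n$ exists, $0<b<\infty$, and $A_n\lesssim2^{bn}$.
\end{lemma}

\begin{proof}
If $f,g\in\SSS_0$, then $f\circ\varphi_k/\varphi_k'(0)\in\SSS$ is bounded by $68\cdot136$. Lemmas~\ref{L:root} and~\ref{L:comp} give $A_kA_m\le CA_{k+m}$. Also $A_{n+1}\lesssim A_n$. By Fekete's lemma the limit exists, is finite, and satisfies $A_n\le C2^{bn}$.

Suppose $b\le0$. Then $X_n(f)$ is bounded for each bounded $f\in\SSS$, by Lemma~\ref{L:root}. Let $f$ map onto a bounded quasidisc whose boundary has Hausdorff dimension greater than $q$, such as a suitable snowflake. For quasidiscs $\operatorname{diam}f(Q)\le C_fd_Q$ \cite[Section~5.2]{Po92}. The boundary thus has finite $q$-dimensional measure, a contradiction.
\end{proof}

We will see that $b=b(q)$. Put $A_m^*=\max_{0\le i\le m}2^{bi/2}A_{m-i}$. Then
$$
A_m\le A_m^*\lesssim2^{bm},\qquad A_{m-i}^*\le2^{-bi/2}A_m^*.
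$$
For $Q\in\T_n$ and $k\le n$, the Euclidean size of the chain from $Q_k$ to $Q$ is measured by
$$
\Lambda_k(Q)=\max_{k\le i\le n}\big(|w_{Q_i}-w_Q|+d_{Q_i}\big).
$$

\begin{lemma}\label{L:cell}
Let $f\in\U$, $0\le k\le n$, $w\in\mathbb C$, $\rho>0$ and $L\ge1$. Then
$$
\sum\big\{d_Q^q:Q\in\T_n,\ |w_Q-w|\le L\rho,\ \rho/L\le\Lambda_k(Q)\le L\rho\big\}\le C(q,L)\rho^qA_{n-k}^*.
$$
\end{lemma}

\begin{proof}
Let $Q$ occur in the sum. Since $\Lambda_k(Q)\lesssim\sum_{i=k}^nd_{Q_i}$, some $P=Q_i$ with $k\le i\le n$ satisfies $d_P\gtrsim\rho/s^2$, where $s=i-k+1$. Moreover, $d_P+|w_P-w|\lesssim\rho$ and $|w_Q-w_P|\lesssim s^2d_P$. The discs $\Delta_P$ are disjoint, so a comparison of areas shows that there are $\lesssim s^4$ such arcs $P$ for each $i$. By Lemma~\ref{L:root} the sum is
$$
\lesssim\rho^q\sum_{i=k}^n(i-k+1)^{4+3q}A_{n-i}\lesssim\rho^qA^*_{n-k}.\qedhere
$$
\end{proof}

The following localized submultiplicativity is the key estimate. For $R\ge1$, let $X_n[R]$ be the part of the sum $X_n$ where $R\le1+|w_Q|<2R$, and let $Y_n[R]$ be the part where $R/2\le1+|w_Q|<4R$.

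\begin{proposition}\label{P:key}
If $f\in\SSS$, $R\ge1$ and $0\le k\le n$, then
$$
X_n[R]\lesssim A^*_{n-k}\Big(R^q+\sum_{j=1}^k(k-j+1)^{2q}Y_j[R]\Big).
$$
\end{proposition}

\begin{proof}
Let $c>0$ be a small absolute constant, fixed below. We split the arcs $Q$ in $X_n[R]$ into two groups.

If $\Lambda_k(Q)>cR$, let $i\ge k$ be the last index with $\Lambda_i(Q)>cR$. We have $\Lambda_i(Q)\lesssim\Lambda_{i+1}(Q)$ if $i<n$, and $\Lambda_n(Q)=d_Q\le8R$. Hence $\Lambda_i(Q)\asymp R$. By Lemma~\ref{L:cell} with $w=0$, this group contributes $\lesssim R^q\sum_{i=k}^nA^*_{n-i}\lesssim R^qA^*_{n-k}$.

Assume now $\Lambda=\Lambda_k(Q)\le cR$. Let $j$ be the largest index in $[1,k]$ such that $d_{Q_j}\ge\Lambda/(k-j+1)^2$, and put $j=0$ if there is none. In both cases
$$
|w_{Q_j}-w_Q|\le\Lambda+C\sum_{i=j+1}^kd_{Q_i}\le C_0\Lambda
$$
with an absolute $C_0$. Take $c=1/(2C_0)$. Sort these arcs $Q$ by $j$, by $P=Q_j$, and by the power of two $\rho$ with $\rho\le\Lambda<2\rho$. By Lemma~\ref{L:cell} with $w=w_P$, each class contributes $\lesssim\rho^qA^*_{n-k}$. For $j=0$ there is only one $P$, and we sum over $\rho\le cR$. For $j\ge1$ the arc $P$ occurs in $Y_j[R]$, and we sum over $\rho\le(k-j+1)^2d_P$. Both sums are geometric, and the estimate follows.
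\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:means}]
We begin with (ii). Let $f\in\SSS_0$ and $X_k^*(f)=\max_{j\le k}2^{b(k-j)/2}X_j(f)$, so that $1\le X_k^*(f)\le A_k^*$. Summing Proposition~\ref{P:key} over $R=1,2,4,\dots,64$ gives
\begin{equation}\label{sub}
X_n(f)\lesssim A^*_{n-k}X_k^*(f),\quad0\le k\le n.
\end{equation}
Thus $A_{k+m}\lesssim A_k^*A_m^*$. It follows that $A^*_{k+m}\lesssim A_k^*A_m^*$. Indeed, $2^{bi/2}A_{k+m-i}$ is $\lesssim2^{bi/2}A_k^*A^*_{m-i}\le A_k^*A_m^*$ if $i\le m$, and it is at most $2^{bm/2}A_k^*\le A_m^*A_k^*$ if $i>m$. Since $\frac1n\log_2A_n^*\to b$, Fekete's lemma now gives $A_n^*\gtrsim2^{bn}$.

We use the following observation twice. Suppose that $x_j\lesssim2^{bj}$ and $x_{j+1}\gtrsim x_j$ for all $j$, and that $\max_{j\le k}2^{b(k-j)/2}x_j\gtrsim2^{bk}$. Then the maximum is attained with $k-j\lesssim1$, and hence $x_k\gtrsim2^{bk}$.

The observation first gives $A_n\gtrsim2^{bn}$. Choose $g_n\in\SSS_0$ with $X_n(g_n)=A_n$. By \eqref{sub}, $X_k^*(g_n)\gtrsim2^{bk}$ for all $k\le n$, and so $X_k(g_n)\gtrsim2^{bk}$ for all $k\le n$. Any locally uniform limit $g\in\SSS_0$ of a subsequence of $\{g_n\}$ therefore satisfies
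\begin{equation}\label{extremal}
X_k(g)\asymp2^{bk},\quad k\ge0.
\end{equation}
(Extremal products for the joint spectral radius are found in the same way.) Every bounded $f\in\U$ has $X_n(f)=O(2^{bn})$ by Lemmas~\ref{L:root} and~\ref{L:limit}. In view of \eqref{disc}, this proves $b=b(q)$ and (ii).

For (i), let $f\in\SSS$. For $R=1,2,4,\dots$ let $k(R)$ be the least $k$ with $1+M_\infty(r_k,f)\ge R/2$. Then $X_n[R]=0$ unless $k(R)\le n$, and $Y_j[R]=0$ for $j<k(R)$. Proposition~\ref{P:key} with $k=\max\{k(R)-1,0\}$ gives $X_n[R]\lesssim2^{b(n-k(R))}R^q$. Summing first over the $R$ with a given value of $k(R)$, we get
\begin{equation}\label{upper}
X_n\lesssim\sum_{k=0}^n2^{b(n-k)}\big(1+M_\infty(r_k,f)\big)^q,\quad f\in\SSS.
\end{equation}
Now choose $n$ with $r_{n+1}\le r<r_{n+2}$, and use \eqref{disc} and $M_\infty(t,f)\ge t$.
\end{proof}

\section{Proofs of Theorems~\ref{T:main}(i) and~\ref{T:HS}}\label{S:weights}

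For a radial weight $\om$, put
$$
v_n=\int_{r_n}^{r_{n+1}}\om(r)\,dr,\qquad\widehat v_k=\sum_{n\ge k}v_n,\qquad W_k=\sum_{n\ge0}v_n\min\{1,4^{p(n-k)}\}.
$$
Then $\widehat v_k\le W_k$, and $I_{p,q,\om}(f)\asymp\sum_nv_nX_n^{p/q}$ by \eqref{disc}. For $r_k\le r\le r_{k+1}$ the right-hand side of \eqref{class} is comparable to $2^{\gamma k}W_k$. Hence $\om\in\CC_{p,\gamma}$ if and only if
\begin{equation}\label{dclass}
\sum_{j\ge k}2^{\gamma(j-k)}\widehat v_j\lesssim W_k,\quad k\ge0.
\end{equation}
If $\gamma>0$, the left-hand side is comparable to $\sum_{n\ge k}2^{\gamma(n-k)}v_n$.

\begin{lemma}\label{L:weight}
Let $0\le\gamma<2p$. Then $\om\in\CC_{p,\gamma}$ if and only if there is $\beta_0>\gamma$ such that $W_n\lesssim2^{-\beta_0(n-k)}W_k$ for $n\ge k$. In that case, for some $\beta>\gamma$,
\begin{equation}\label{hardyineq}
\sum_{n\ge0}v_n\sum_{j\le n}2^{\beta(n-j)}D_j^p\lesssim\sum_{n\ge1}v_nD_n^p,\quad f\in\U.
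\end{equation}
\end{lemma}

\begin{proof}
The decay of $W_n$ clearly implies \eqref{dclass}. Conversely, for $j\ge k$,
$$
W_j\le\widehat v_j+4^{p(k-j)}W_k+\sum_{k\le n<j}4^{p(n-j)}v_n.
$$
Since $\gamma<2p$, \eqref{dclass} shows that $s_k=\sum_{j\ge k}2^{\gamma j}W_j$ satisfies $s_k\le C2^{\gamma k}W_k=C(s_k-s_{k+1})$. Thus $s_{k+1}\le(1-1/C)s_k$, which gives the decay.

Fix $\gamma<\beta<\min\{\beta_0,2p\}$ and let $T_j=\sum_{n\ge j}2^{\beta(n-j)}v_n\lesssim W_j$. The left-hand side of \eqref{hardyineq} equals $\sum_jT_jD_j^p$. Choose $L$ such that $\widehat v_{k+L}\le W_{k+L}\le W_k/2$ for all $k$. Then
$$
\sum_{j\le k}4^{pj}T_j\lesssim\sum_{n\le k}4^{pn}v_n+4^{pk}T_k\lesssim4^{pk}W_k\le2\sum_{n<k+L}4^{pn}v_n,\quad k\ge0.
$$
The classical estimate $\partial_r\log|f'(re^{i\theta})|\le\frac{4+2r}{1-r^2}$ shows that the sequence
$$
u_j=\Big(\frac{(1-r_j)^3}{1+r_j}M_\infty(r_j,f')\Big)^p\asymp4^{-pj}D_j^p
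$$
is non-increasing. Also $u_{j+1}\asymp u_j$. Summation by parts therefore gives
$$
\sum_j4^{pj}T_ju_j\lesssim\sum_n4^{pn}v_nu_{\max\{n-L,0\}}\lesssim\sum_{n\ge0}v_nD_n^p.
$$
The term $n=0$ may be dropped, because $v_n>0$ for some fixed $n\ge1$, and $D_0\lesssim D_n$ for this $n$.
\end{proof}

Write $f_\rho(z)=f(\rho z)$ for $0<\rho<1$. All our upper bounds for $J^p_\om$ under $\om\in\CC_{p,0}$ come from the next lemma.

\begin{lemma}\label{L:absorb}
Let $\om\in\CC_{p,0}$ and $0<\theta\le1$. Suppose that $T(r,f)\ge0$ satisfies $T(r,f_\rho)\le T(r,f)$ and
$$
D_n^p\lesssim T(r,f)^\theta M_\infty(r,f)^{p(1-\theta)},\quad f\in\U,\quad r_n\le r<r_{n+1},\quad n\ge1.
$$
Then $J^p_\om(f)\lesssim\int_0^1T(r,f)\om(r)\,dr+|f(0)|^p$ for all $f\in\U$.
\end{lemma}

\begin{proof}
For $\beta>0$ we have $(\sum_{j\le n}D_j)^p\lesssim\max_{j\le n}2^{\beta(n-j)}D_j^p$. Thus \eqref{maxmod}, \eqref{hardyineq} and H\"older's inequality give
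$$
J^p_\om(f)\lesssim|f(0)|^p+\sum_{n\ge1}v_nD_n^p\lesssim|f(0)|^p+\Big(\int_0^1T(r,f)\om(r)\,dr\Big)^\theta J^p_\om(f)^{1-\theta}.
$$
Apply this to $f_\rho$, for which $J^p_\om$ is finite. Absorb the last factor and let $\rho\to1$.
\end{proof}

If $n\ge1$ and $r\ge r_n$, then $f(D(0,r))$ contains the discs $\Delta_Q$ with $Q\in\T_{n-1}$. Hence, for $q\ge2$,
\begin{equation}\label{area}
D_n^2\lesssim X_n^{2/q}\lesssim\sum_{Q\in\T_{n-1}}d_Q^2\lesssim\Area(f(D(0,r)))\le\pi M_\infty^2(r,f).
\end{equation}
A change of variable gives
\begin{equation}\label{lap}
\int_{D(0,r)}\Delta|f|^p\,dA=p^2\int_{f(D(0,r))}|w|^{p-2}\,dA(w)\le2\pi pM_\infty^p(r,f).
\end{equation}

\begin{proof}[Proof of the sufficiency in Theorems~\ref{T:main}(i) and~\ref{T:HS}]
Let $\om\in\CC_{p,0}$. By \eqref{area} and \eqref{lap}, $J^p_\om(f)$ dominates the right-hand sides in Theorem~\ref{T:HS}. The converse for $S^p_\om$ follows from \eqref{area} and Lemma~\ref{L:absorb} with $\theta=1$. Next, for $r\ge r_n$ and $n\ge1$ the set $f(D(0,r))$ contains a disc of radius $\asymp D_n$. The integral in \eqref{lap} is therefore $\gtrsim D_n^p$ if $p\ge2$, and $\gtrsim D_n^2M_\infty^{p-2}(r,f)$ if $p<2$. Lemma~\ref{L:absorb} with $\theta=\min\{1,p/2\}$ gives the converse for $H^p_\om$.

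Now let $\gamma=\gamma(p,q)$ and $\om\in\CC_{p,\gamma}\subset\CC_{p,0}$. Lemma~\ref{L:absorb} with $\theta=1$ gives $J^p_\om(f)\lesssim I_{p,q,\om}(f)+|f(0)|^p$. It remains to bound $I_{p,q,\om}(f)$.

If $q>q_0$, then $\gamma<2p$. Take $\beta$ from Lemma~\ref{L:weight}, and put $Z=\max_{j\le n}2^{\beta(n-j)/p}D_j$. For $f\in\SSS$ and $k\le n$, \eqref{maxmod} gives $1+M_\infty(r_k,f)\lesssim2^{-\beta(n-k)/p}Z$. Since $\beta q/p>b(q)$, we get $X_n\lesssim Z^q$, by \eqref{upper} if $q<2$ and by \eqref{area} if $q\ge2$. By affine invariance this holds for all $f\in\U$. Thus \eqref{hardyineq} and \eqref{area} yield
\begin{equation}\label{strong}
\sum_nv_n\sum_{i\le n}X_i^{p/q}\lesssim\sum_nv_n\sum_{j\le n}2^{\beta(n-j)}D_j^p\lesssim J^p_\om(f),\quad f\in\U.
\end{equation}
In particular $I_{p,q,\om}(f)\lesssim J^p_\om(f)$.

If $q<q_0$, then $b=b(q)>2q$. For $f\in\SSS$ we have $M_\infty(r_k,f)\le4^k$, so \eqref{upper} gives $X_n\lesssim2^{bn}$. By \eqref{dclass} with $k=0$, the series $\sum2^{\gamma n}v_n$ converges. Hence $I_{p,q,\om}(f)\lesssim|f'(0)|^p\lesssim J^p_\om(f)$ for all $f\in\U$.
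\end{proof}

\begin{proof}[Proof of the necessity in Theorems~\ref{T:main}(i) and~\ref{T:HS}]
Let $\kappa(z)=z/(1-z)^2$. Assume first that $0<q<2$ and that \eqref{main} holds. Build $\varphi_k$ as in Lemma~\ref{L:comp} from the function $g$ in \eqref{extremal}, and put $F_k=4^{-k}\kappa\circ\varphi_k$. Then $M_\infty(r,F_k)\lesssim\min\{1,4^{n-k}\}$ for $r\le r_{n+1}$. Since $X_k(\kappa)\gtrsim4^{kq}$, the lemma gives $X_n(F_k)\gtrsim2^{b(n-k)}$ for $n\ge k$. Hence, with $\gamma=\gamma(p,q)>0$,
\begin{equation}\label{nec}
\sum_{n\ge k}2^{\gamma(n-k)}v_n\lesssim I_{p,q,\om}(F_k)\lesssim J^p_\om(F_k)\lesssim W_k,
\end{equation}
which is \eqref{dclass}. This argument also applies when $q=q_0$.

Assume next that \eqref{main} holds with $q\ge2$, or that (ii) or (iii) of Theorem~\ref{T:HS} holds. The function
$$
G_k=\log\frac{1+\sqrt{1+4^{1-k}\kappa}}2
$$
is univalent, vanishes at $0$, and takes values in the strip $|\im w|<\pi/2$. It satisfies $M_\infty(r,G_k)\asymp\log(1+4^{-k}\kappa(r))$. Let $f=(G_k)_\rho$ and $M=M_\infty(r,f)$. Because of the strip, both $\Area(f(D(0,r)))^{p/2}$ and the integral in \eqref{lap} are at most $\eta M^p+C(p,\eta)\min\{M,1\}^p$ for every $\eta>0$. By \eqref{area}, a bound of the same form holds for $X_n^{p/q}$ when $r\ge r_n$ and $n\ge1$. Also $v_0X_0^{p/q}\le v_04^{-pk}\le W_k$. Each of the three hypotheses therefore gives
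$$
J^p_\om(f)\le C\eta J^p_\om(f)+C_\eta W_k.
$$
Taking $\eta$ small and letting $\rho\to1$, we find $J^p_\om(G_k)\lesssim W_k$. Hence $L^p\widehat v_{k+L}\lesssim W_k$ for all $L\ge1$, and
$$
W_{k+2L}\le4^{-pL}W_k+\widehat v_{k+L}\le\tfrac12W_k,\quad k\ge0,
$$
if $L$ is large. By Lemma~\ref{L:weight}, $\om\in\CC_{p,0}$.
\end{proof}

\section{Proof of Theorem~\ref{T:main}(ii)}\label{S:critical}

In this section $q=q_0$, so that $b=2q$ and $B=3q-1\in(0,\frac15]$. Estimate \eqref{upper} gives $X_n\lesssim n2^{bn}$ on $\SSS$. This is not sharp, because a fractal boundary at one scale slows the growth of $f$ through that scale. The next two propositions measure this effect exactly.

\begin{proposition}\label{P:critup}
Let $f\in\SSS$ be univalent in a neighbourhood of $\overline\D$. Then there are $\eta_l\ge0$ with $\sum_{l\ge0}\eta_l\le1$ such that
$$
X_n\le C2^{bn}n^{1-B}\eta_l^B,\quad2^l\le n<2^{l+1},\quad l\ge0,
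$$
where $C$ is an absolute constant.
\end{proposition}

\begin{proof}
We use Carleman's method \cite[Appendix~G]{GM}, keeping track of the defect in his differential inequality.

\emph{Step 1: the defect is summable.} Let $G=-\log|f^{-1}|$ on $f(\D)$ and $G=0$ elsewhere. For $x\ge0$ put
$$
V(x,y)=e^{x/2}G(e^{x+iy}),\qquad m(x)^2=\int_0^{2\pi}V^2\,dy,\qquad\E=m''-m'.
$$
The growth theorem and $\log\frac1r\le(1-r)/\sqrt r$ give $V\le1$. Each $V(x,\cdot)$ has a zero, since $f(\D)$ is simply connected and does not contain $\overline\D$. The function $m$ is positive on an interval $[0,x^*)$ and zero afterwards, where we set $m'=\E=0$. As $\partial f(\D)$ is analytic, $V$ is Lipschitz and $V^2$ has a Lipschitz gradient. We have $\Delta V=V_x-V/4$ where $V>0$. Differentiating $m^2$ twice and integrating by parts in $y$, we obtain, for almost every $x<x^*$,
\begin{equation}\label{carleman}
m\E=\int_0^{2\pi}\Big(V_x-\frac{m'}mV\Big)^2dy+\int_0^{2\pi}\Big(V_y^2-\frac{V^2}4\Big)dy.
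\end{equation}
The last integral is non-negative by Wirtinger's inequality. Hence $e^{-x}m'$ is non-decreasing on $[0,x^*)$. Since $m(x^*)=0$, it follows that $m'\le0$, and that $|m'(x)|\le e(m(x-1)-m(x))$ for $x\ge1$. Also $\int_1^\infty\E\,dx\le|m'(1)|+m(1)\lesssim1$. For integers $t\ge5$ let
$$
K_t=[\log2^{t-3},\log2^{t+3}],\qquad\e_t=\int_{K_t}\E\,dx+\sup_{K_t}|m'|,
$$
and put $\e_t=1$ for $0\le t\le4$. We have shown that $\sum_t\e_t\lesssim1$.

\emph{Step 2: the set where $V$ is small.} Fix an absolute constant $C_0$. Let $t\ge5$, and let $\delta>0$ satisfy $\e_t\le\delta\lesssim1$. Put $U=U_x=\{y\in[0,2\pi]:V(x,y)\le C_0\delta\}$. We claim that
\begin{equation}\label{claim}
\int_U(|\nabla V|+V)^{2-q}\,dy\lesssim\delta+\E(x)\quad\text{for a.e. }x\in K_t.
\end{equation}
If $m<\delta$, then \eqref{carleman} gives $\int_0^{2\pi}(|\nabla V|+V)^2dy\lesssim m\E+m'^2+m^2\lesssim(\delta+\E)\delta$. H\"older's inequality bounds the left-hand side of \eqref{claim} by a constant times $\delta^{1-q}(\delta+\E)$, as required.

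Let $m\ge\delta$, and let $y_0$ be a zero of $V(x,\cdot)$. Expand $V$ in a sine series on $[y_0,y_0+2\pi]$, and separate the first term: $V=a\sin\frac{y-y_0}2+h$. By \eqref{carleman},
$$
\int h^2\le\int h_y^2\le\tfrac43m\E,\qquad\pi a^2=m^2-\int h^2.
$$
If $\E\le m/2$, then $a\asymp m$. A point of $U$ at distance $s$ from $y_0+2\pi\mathbb Z$ then satisfies $ms\lesssim\delta+|h|\lesssim\delta+\sqrt{m\E s}$. Thus $|U|\lesssim(\delta+\E)/m$, and this bound is trivial if $\E>m/2$. Since $|m'|\le\delta\le m$, we get from \eqref{carleman}
$$
\int_U(|\nabla V|+V)^2\,dy\lesssim m^2|U|+m\E\lesssim m(\delta+\E).
$$
H\"older's inequality now bounds the left-hand side of \eqref{claim} by a constant times $m^{1-q}(\delta+\E)$. This proves \eqref{claim}.

\emph{Step 3: summation.} Let $R=2^t$ with $t\ge5$, and put $\delta_j=R^{1/2}2^{-j}$. Suppose that $P$ occurs in $Y_j[R]$. In the coordinates $(x,y)$, the disc $\Delta_P$ lies over $K_t$ and has area $\asymp(d_P/R)^2$. On it $V\asymp\delta_j$, so that $\delta_j\lesssim1$, and
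$$
|\nabla V|+V\gtrsim R^{3/2}|\nabla G|\asymp\delta_jR/d_P.
$$
The integral of $(|\nabla V|+V)^{2-q}$ over this set is thus $\gtrsim\delta_j^{2-q}(d_P/R)^q$. The discs are disjoint, so integrating \eqref{claim} over $K_t$ gives
$$
Y_j[R]\lesssim R^q\delta_j^{q-1}\quad\text{whenever }\delta_j\ge\e_t.
$$
We may assume $t\le2n$, since otherwise $X_n[R]=0$. Let $k$ be the largest index in $[1,n]$ with $\delta_k\ge\e_t$, or $k=0$ if there is none. Then $\delta_k\le\max\{2\e_t,\delta_n\}\lesssim1$. Since $R^q2^{-bk}=\delta_k^b$, $q<1$ and $b+q-1=B$, Proposition~\ref{P:key} gives
$$
X_n[R]\lesssim2^{b(n-k)}R^q\delta_k^{q-1}=2^{bn}\delta_k^B\lesssim2^{bn}\big(\e_t^B+2^{B(t/2-n)}\big).
$$
For $t\le4$ we have $X_n[2^t]\lesssim2^{bn}$, by the same proposition with $k=0$. Put $e_i=\sum_{2^i\le t<2^{i+1}}\e_t$. If $2^l\le n<2^{l+1}$, then summation over $t$ and H\"older's inequality yield
$$
2^{-bn}X_n\lesssim\sum_{t=1}^{2n}\e_t^B\le\sum_{i\le l+1}2^{i(1-B)}e_i^B.
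$$
Let $\eta_l=c\sum_{i\le l+1}2^{i-l}e_i$, with an absolute $c>0$ such that $\sum\eta_l\le1$. Then $e_i\lesssim2^{l-i}\eta_l$. As $B<\frac12$, the last sum is $\lesssim2^{l(1-B)}\eta_l^B$.
\end{proof}

\begin{proposition}\label{P:critlow}
If $\eta_l\ge0$ and $\sum_{l\ge0}\eta_l\le1$, then there is $f\in\SSS$ such that
$$
X_n\ge c2^{bn}n^{1-B}\eta_l^B,\quad2^l\le n<2^{l+1},\quad l\ge0,
$$
where $c>0$ is an absolute constant.
\end{proposition}

\begin{proof}
We place copies of the extremal boundary, of slowly varying size, along one side of a strip. Replacing $\eta_l$ by $(\eta_l+2^{-l-1})/2$, we may assume $\eta_l\ge2^{-l-2}$. By the distortion theorem it suffices to treat large $n$.

\emph{Step 1: the construction.} With $g$ from \eqref{extremal}, put
$$
\Phi(\xi)=\xi-i\log\frac{g(e^{i\xi})}{136e^{i\xi}},\quad\im\xi>0.
$$
Since $e^{i\Phi(\xi)}=g(e^{i\xi})/136$ and $\Phi(\xi)-\xi$ is $2\pi$-periodic, $\Phi$ is univalent. The growth and distortion theorems give
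\begin{equation}\label{Phi}
0<\im(\Phi(\xi)-\xi)\lesssim1,\quad|\Phi(\xi)-\xi|\lesssim1+\log^+\frac1{\im\xi},\quad|\Phi'(\xi)|\asymp|g'(e^{i\xi})|.
\end{equation}
Let $l_0$ be a large absolute constant. In the strip $\Sigma=\{|\im\zeta|<2\pi\}$ define
$$
\lambda(\zeta)=\sum_{l\ge l_0}\frac{2^l\eta_l}{4^l+\zeta^2},\qquad\chi(\zeta)=\int_0^\zeta\frac{du}{\lambda(u)}.
$$
For real $t$ we have $0<\lambda(t)\le2^{-l_0}$, and $\int_{\mathbb R}\lambda\le\pi$. Termwise comparison shows that $\lambda(\zeta)=\lambda(t)(1+O(2^{-l_0}))$ for $|\zeta-t|\le10$. Thus $\re\chi'>0$, and $\chi$ is univalent in $\Sigma$. It maps $\mathbb R$ onto $\mathbb R$, and $\im\chi(t+iy)\asymp y/\lambda(t)$ for $0<y<2\pi$.

Let $\zeta\in\Sigma_+=\{0<\im\zeta<\pi\}$. By \eqref{Phi}, the point $\Phi(\chi(\zeta))$ lies within an absolute distance of some $\chi(\zeta_0)$. Here $\zeta_0=\zeta$ if $\im\chi(\zeta)\ge1$, and $\zeta_0$ is real otherwise. By the one-quarter theorem, $\Psi=\chi^{-1}\circ\Phi\circ\chi$ is defined at $\zeta$, and $|\Psi(\zeta)-\zeta_0|\lesssim|\lambda(\zeta_0)|$. So $\Psi$ is univalent in $\Sigma_+$, and
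$$
0<\im\Psi<\pi+C_1\lambda(\re\Psi),
$$
with $C_1$ independent of $l_0$. Let $\Theta(\zeta)=\zeta-C_1\int_0^\zeta\lambda(u)\,du$. For large $l_0$ we have $|\Theta'-1|\le\frac12$, so $\Theta$ is univalent in $\Sigma$. Moreover, $|\Theta(\zeta)-\zeta|\lesssim1$, and $0<\im\Theta(t+iy)\le y(1-\frac12C_1\lambda(t))$ for $y>0$. Hence $\Theta\circ\Psi$ maps $\Sigma_+$ into itself, and
$$
f(z)=\exp\big(2\Theta(\Psi(\zeta))\big),\qquad\zeta=\log\frac{1+z}{1-z}+\frac{i\pi}2,
$$
belongs to $\U$. Write $\xi=\chi(\zeta)$. At points where $|\Psi(\zeta)-\zeta|\lesssim1$ and $\re\zeta\ge0$, the chain rule gives
\begin{equation}\label{fprime}
|f'(z)|\asymp e^{3\re\zeta}|g'(e^{i\xi})|.
\end{equation}
In particular $|f'(0)|\asymp1$, so normalizing $f$ only changes the constants.

\emph{Step 2: the estimate.} Let $2^l\le n<2^{l+1}$ be large, and put $\mu=\lambda(n)$. Then $n^{-2}\lesssim\eta_l/(5n)\le\mu\le1/(2n)$, and $\lambda\asymp\mu$ on $[n/8,n]$. For integers $\tau\in[n/4,n/2]$, consider the disjoint rectangles
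$$
\Pi_\tau=\{\chi(\tau)<\re\xi<\chi(\tau+1),\ h_\tau<\im\xi<2h_\tau\},\qquad h_\tau=2^{-n}e^\tau/\mu.
$$
Their lengths are $\asymp1/\mu$, and $2^{-n}\le h_\tau\le\frac12$. For $\xi\in\Pi_\tau$ we have $\re\zeta=\tau+O(1)$ and $\im\zeta\asymp2^{-n}e^\tau$. Hence $1-|z|\asymp2^{-n}$ and $|d\xi/dz|\asymp e^\tau/\mu$. By \eqref{Phi}, $\im\Phi(\xi)\lesssim1$ and $|\Phi(\xi)-\xi|\lesssim n\lesssim1/\mu$. Thus $|\Psi(\zeta)-\zeta|\lesssim1$, and \eqref{fprime} applies. By Theorem~\ref{T:means}(ii), the integral of $|f'|^q\,dA$ over the preimage of $\Pi_\tau$ is comparable to
$$
e^{3q\tau}(\mu e^{-\tau})^2\mu^{-1}h_\tau^{1-B}=\mu^B2^{-n(1-B)},
$$
where we used $3q=1+B$. Summing over $\tau$ and using \eqref{disc}, we conclude that
$$
X_n\gtrsim2^{n(2-q)}n\mu^B2^{-n(1-B)}\gtrsim2^{bn}n^{1-B}\eta_l^B.\qedhere
$$
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:main}(ii)]
The condition $\{\alpha_l\}\in\ell^\sigma$ implies $\sum4^{pn}v_n<\infty$. So does \eqref{main}, by \eqref{nec}. We may thus assume that this series converges. Then $J^p_\om(f)\asymp|f(0)|^p+|f'(0)|^p$ by the growth theorem, while $I_{p,q,\om}(f)\gtrsim|f'(0)|^p$ always holds. Hence \eqref{main} holds if and only if $\sup_{f\in\SSS}\sum_{n\ge1}v_nX_n^{p/q}<\infty$.

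By Fatou's lemma applied to $f_\rho/\rho$, it is enough to take the supremum over maps univalent near $\overline\D$. By Propositions~\ref{P:critup} and~\ref{P:critlow}, it is comparable to
$$
\sup\Big\{\sum_l\alpha_l\eta_l^{Bp/q}:\eta_l\ge0,\ \sum_l\eta_l\le1\Big\}=\|\{\alpha_l\}\|_{\ell^\sigma}.\qedhere
$$
\end{proof}

\section{Proof of Theorem~\ref{T:coef}}\label{S:coef}

Put $c_k=k|\widehat f(k)|$ and $T(r,f)=\sum_{k\ge1}c_k^pr^k/k$. The series in the theorem is comparable to $|f(0)|^p+\int_0^1T(r,f)\om(r)\,dr$.

We have
$$
2^{-j}\sum_{2^j\le k<2^{j+1}}c_k^p\lesssim2^{-jp(1-\frac1q)}M_q^p(r_{j+1},f')\asymp X_j^{p/q}.
$$
For $p\le2$ this follows from H\"older's inequality and Parseval's identity, and for $p>2$ from the Hausdorff--Young inequality. Let $r\le r_{n+1}$. If $j>n$ and $k\ge2^j$, then $X_j\le C^{j-n}X_n$ and $r^k\le\exp(-2^{j-n-1})$. Hence $T(r,f)\lesssim\sum_{j\le n}X_j^{p/q}$. Since $q>q_0$, \eqref{strong} gives $\int_0^1T(r,f)\om(r)\,dr\lesssim J^p_\om(f)$.

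For the converse, let $n\ge1$ and $r_n\le r<r_{n+1}$. Let $\nu$ be the measure on $\mathbb N$ with mass $(1-r)r^{2k}$ at $k$. Its total mass is at most $1$. By the distortion theorem, the inequality $(1-r)kr^k\le1$, and \eqref{area}, respectively,
$$
D_n\lesssim\|c\|_{L^1(\nu)},\qquad\|c\|_{L^p(\nu)}^p\le T(r,f),\qquad\|c\|_{L^2(\nu)}\lesssim M_\infty(r,f).
$$
H\"older's inequality now gives the hypothesis of Lemma~\ref{L:absorb}, with $\theta=1$ if $p\ge1$ and $\theta=p/(2-p)$ if $p<1$. That lemma completes the proof.\hfill$\Box$

\begin{thebibliography}{99}

\bibitem{Ba} A. Baernstein II, \emph{Coefficients of univalent functions with restricted maximum modulus}, Complex Variables Theory Appl. 5 (1986), 225--236.

\bibitem{BGP} A. Baernstein II, D. Girela and J. A. Pel\'aez, \emph{Univalent functions, Hardy spaces and spaces of Dirichlet type}, Illinois J. Math. 48 (2004), 837--859.

\bibitem{Be} D. Beliaev, \emph{Integral means spectrum of random conformal snowflakes}, Nonlinearity 21 (2008), 1435--1442.

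\bibitem{BS} D. Beliaev and S. Smirnov, \emph{Random conformal snowflakes}, Ann. of Math. 172 (2010), 597--615.

\bibitem{BIPS} I. Binder, O. Ivrii, I. Prause and S. Smirnov, \emph{Brennan's conjecture and the universal integral means spectrum}, preprint (2026), arXiv:2610.23853.

\bibitem{CJ} L. Carleson and P. W. Jones, \emph{On coefficient problems for univalent functions and conformal dimension}, Duke Math. J. 66 (1992), 169--206.

\bibitem{GM} J. B. Garnett and D. E. Marshall, \emph{Harmonic Measure}, Cambridge University Press, 2005.

\bibitem{GP} C. Gonz\'alez and J. A. Pel\'aez, \emph{Univalent functions in Hardy spaces in terms of the growth of arc-length}, J. Geom. Anal. 19 (2009), 755--771.

\bibitem{HT} F. Holland and J. B. Twomey, \emph{On Hardy classes and the area function}, J. London Math. Soc. 17 (1978), 275--283.

\bibitem{Ma86} N. G. Makarov, \emph{A note on integral means of the derivative in conformal mapping}, Proc. Amer. Math. Soc. 96 (1986), 233--235.

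\bibitem{Ma99} N. G. Makarov, \emph{Fine structure of harmonic measure}, St. Petersburg Math. J. 10 (1999), 217--268.

\bibitem{PRV2} F. P\'erez-Gonz\'alez, J. R\"atty\"a and T. Vesikko, \emph{Integral means of derivatives of univalent functions in Hardy spaces}, Proc. Amer. Math. Soc. 151 (2023); arXiv:2201.06122.

\bibitem{PRV} F. P\'erez-Gonz\'alez, J. R\"atty\"a and T. Vesikko, \emph{Norm inequalities for weighted Dirichlet spaces with applications to conformal maps}, arXiv:2311.06191.

\bibitem{Po62} Ch. Pommerenke, \emph{\"Uber die Mittelwerte und Koeffizienten multivalenter Funktionen}, Math. Ann. 145 (1962), 285--296.

\bibitem{Po92} Ch. Pommerenke, \emph{Boundary Behaviour of Conformal Maps}, Springer, 1992.

\bibitem{RW} J. R\"atty\"a and S. Wang, \emph{Moment characterizations for two-weight Bergman projection and Littlewood-Paley estimates}, preprint (2026), arXiv:2612.32653.

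\end{thebibliography}

\end{document}
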